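\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial_t^\alpha}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{How the Classical Energy Dissipates in the Time-Fractional Allen--Cahn Equation: Convergence to a Brakke Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of the classical Allen--Cahn equation concentrates, as the interface width tends to zero, on a Brakke flow by mean curvature. When the time derivative is of Caputo type, the available dissipation laws concern averaged or modified energies. In this work we obtain a law for the classical energy itself in the sharp-interface limit. In dimensions two and three, for every order $\alpha\in(0,1)$, the energy measures subconverge to integral varifolds that satisfy Brakke's inequality for motion by the power $1/\alpha$ of the mean curvature $H$. In particular, the limit energy is nonincreasing and is dissipated at least at the rate $c_\alpha^{-1/\alpha}\int|H|^{1+1/\alpha}$, with an explicit constant that is exact for smooth flows. The phases are transported by the same velocity. The result is global in time and allows singularities and higher multiplicity. The initial data need not be well prepared, and convergence of the energy to the perimeter is not assumed.
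\end{abstract}

{\bf AMS:} 35R11, 35B25, 53E10, 49Q20

\section{Introduction}

Fractional time derivatives describe relaxation in media with long memory \cite{MK}, and the regularity theory of the resulting parabolic equations is by now well developed, see, e.g., \cite{ACV,Zacher}. Less is understood about their energy, particularly for phase-field models.

For the Allen--Cahn equation \cite{AC}, the relevant energy is
\begin{equation}\label{eq:energy}
E_\eps=\int_\Omega e_\eps(u)\dd x,\qquad e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps F(u),\qquad F(u)=\frac14(1-u^2)^2,
\end{equation}
where $\eps$ is the interface width. It decreases along solutions, and there are two global descriptions of the limit $\eps\to0$. Evans, Soner and Souganidis \cite{ESS} showed that the phases follow the level-set flow by mean curvature. Ilmanen \cite{Ilmanen} showed that the measures $e_\eps\dd x$ converge to a Brakke flow \cite{Brakke}, that is, to a family of generalized surfaces obeying the localized dissipation law. Tonegawa \cite{Tonegawa} proved that these surfaces have integer multiplicity. In dimensions two and three, Sato \cite{Sato} and Mugnai and R\"oger \cite{MR} gave shorter proofs based on a theorem of R\"oger and Sch\"atzle \cite{RS}.

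We study the time-fractional equation on a flat torus $\Omega$ of dimension $d\in\{2,3\}$:
\begin{equation}\label{eq:AC}
\eps^\alpha\pa u_\eps=\eps\Delta u_\eps-\frac1\eps F'(u_\eps),\qquad u_\eps(\cdot,0)=u_\eps^0,
\end{equation}
where $0<\alpha<1$ and
\[
\pa g(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{g'(s)}{(t-s)^\alpha}\dd s .
\]
This is the usual model $\pa\phi=\gamma(\eps^2\Delta\phi-F'(\phi))$, with time measured in units of $(\gamma\eps^{1+\alpha})^{-1/\alpha}$.

Tang, Yu and Zhou \cite{TYZ} proved that $E_\eps(t)\le E_\eps(0)$. Quan, Tang and Yang \cite{QTY}, whose paper is our starting point, proved that certain time averages of $E_\eps$ decrease and that $\pa E_\eps\le0$. They asked whether $E_\eps$ itself decreases, as computations indicate. Decreasing energies with an added memory term were constructed in \cite{FKW,QTWY}. Fritz \cite{Fritz} recently showed that a Caputo gradient flow of a smooth semiconvex energy can increase that energy, so the gradient structure alone cannot explain the observed decay.

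Concerning the interfaces, Dipierro, Novaga and Valdinoci \cite{DNV} formally derived motion by the power $1/\alpha$ of the mean curvature. The closest earlier work is that of De Gennaro \cite{DG}, who proved the counterpart of \cite{ESS}. Let $q(z)=\tanh(z/\sqrt2)$ and $\sigma=\int_\R q'^2=2\sqrt2/3$. For data $q(\rho_0/\eps)$, with $\rho_0$ a signed distance, he showed in all dimensions that the phases follow the level-set flow with normal velocity
\begin{equation}\label{eq:law}
V=c_\alpha^{-1/\alpha}|H|^{\frac1\alpha-1}H,\qquad
c_\alpha=\frac1{\sigma\Gamma(1-\alpha)}\int_\R\int_0^\infty\frac{q'(z)q'(z-h)}{h^\alpha}\dd h\dd z ,
\end{equation}
where $H$ is the mean curvature vector. That result gives no information on the energy, nor on the solution inside a fattened level set.

Our aim is to prove the counterpart of the theorems of Ilmanen and Tonegawa. We assume only that
\begin{equation}\label{eq:data}
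u_\eps^0\in C^\infty(\Omega),\qquad |u_\eps^0|\le1,\qquad E_\eps(0)\le\Lambda ,
\end{equation}
with $\Lambda$ independent of $\eps$. Theorem \ref{thm:main} states that, along a subsequence, the energy measures converge to measures $\mu_t$ that are $\sigma$ times integral varifolds for almost every $t$, and that
\begin{equation}\label{eq:brakke}
\int\varphi\dd\mu_t\,\Big|_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+(\nabla\varphi-\varphi H)\cdot V\big)\dd\mu_t\dd t
\end{equation}
for all $0\le t_1<t_2$ and all nonnegative $\varphi\in C^1$, with $V$ given by \eqref{eq:law}. The choice $\varphi=1$ gives a dissipation law for the classical energy that contains neither an average nor a memory term:
\begin{equation}\label{eq:dissipation}
\lim_{\eps\to0}E_\eps(t_2)+c_\alpha^{-1/\alpha}\int_{t_1}^{t_2}\!\!\int|H|^{1+1/\alpha}\dd\mu_t\dd t\le\lim_{\eps\to0}E_\eps(t_1),
\end{equation}
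for all $t_1<t_2$ outside a countable set. Thus the question of \cite{QTY} has a positive and quantitative answer in the sharp-interface limit. We make no claim about the sign of $E_\eps'(t)$ for fixed $\eps$.

The classical proofs rest on an $L^2$ bound for $\sqrt\eps\,\partial_tu_\eps$ and on the linearity of the law $V=H$. Neither is available here, and three arguments take their place. First, the fractional dissipation controls the chemical potential in $L^{1+1/\alpha}$, which turns out to suffice for integrality. Second, Young's inequality in Fourier variables bounds the dissipation from below with the exact constant. Third, the nonlinear law \eqref{eq:law}, which does not follow from weak convergence, is obtained by starting smooth barriers on both sides of the limit varifold at almost every one of its points.

Section \ref{sec:static} contains two results that do not involve time. Section \ref{sec:compact} derives the local energy balance and passes to the limit in it. The dissipation in that balance is estimated in Section \ref{sec:diss}, and the velocity is identified in Section \ref{sec:vel}. Section \ref{sec:main} states and proves the main theorem, and the last section gives some closing comments.

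\section{Two results on interfaces}\label{sec:static}

Throughout the paper $0<\eps\le1$, and
\[
n=d-1,\qquad p=1+\frac1\alpha>2,\qquad b(s)=\frac{1-s^2}{\sqrt2},\qquad \xi_\eps(u)=\frac\eps2|\nabla u|^2-\frac1\eps F(u).
\]
Thus $b^2=2F$, $q'=b(q)$, $\sigma=\int_{-1}^1b$, and the exponent conjugate to $p$ is $1+\alpha$. We write $s^{\langle\beta\rangle}=|s|^\beta\operatorname{sgn}s$, and $\omega_n$ is the volume of the unit ball of $\R^n$.

A Radon measure $\mu$ is called an \emph{integral interface} if $\mu/\sigma$ is the weight of an integral $n$-varifold \cite{Simon}. Its unit normal $\nu$ is defined $\mu$-a.e.\ up to sign. Its mean curvature vector $H$, when it exists, is defined by
\begin{equation}\label{eq:firstvar}
\int(I-\nu\otimes\nu):\nabla X\dd\mu=-\int H\cdot X\dd\mu\qquad\forall X\in C_c^1 .
\end{equation}
The diffuse version of \eqref{eq:firstvar} is the identity
\begin{equation}\label{eq:stress}
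\dv\big(e_\eps(u)I-\eps\nabla u\otimes\nabla u\big)=-\big(\eps\Delta u-\eps^{-1}F'(u)\big)\nabla u .
\end{equation}
We use four published results.
\begin{itemize}
\item[(R1)] \cite[Theorems 4.1 and 5.1, Proposition 4.9]{RS}. Let $O\subset\R^d$ be open, $d\in\{2,3\}$, $v_\eps\in C^2(O)$ and $g_\eps=\eps\Delta v_\eps-F'(v_\eps)/\eps$. Suppose that $\int_O(e_\eps(v_\eps)+g_\eps^2/\eps)$ is bounded and $e_\eps(v_\eps)\dd x\rightharpoonup\mu$. Then $\mu$ is an integral interface, $\xi_\eps(v_\eps)\to0$ in $L^1_{\rm loc}$, $\eps\nabla v_\eps\otimes\nabla v_\eps\dd x\rightharpoonup\nu\otimes\nu\,\mu$, and $\int|H|^2\dd\mu\le\liminf\int_Og_\eps^2/\eps$.
\item[(R2)] \cite{Modica85}. A bounded solution of $\Delta U=F'(U)$ on $\R^d$ satisfies $\xi_1(U)\le0$. By \eqref{eq:stress}, $R^{-n}\int_{B_R}e_1(U)$ is then nondecreasing in $R$.
\item[(R3)] \cite[\S17]{Simon}. If an integral interface has $H\in L^p(\mu)$ with $p>n$, then locally $\mu(B_r(y))\le Cr^n$, and $\lim_{r\to0}r^{-n}\mu(B_r(y))\ge\sigma\omega_n$ for every $y\in\spt\mu$. If $H=0$, then $r^{-n}\mu(B_r(y))$ is nondecreasing.
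\item[(R4)] \cite{Menne}. An integral interface with $H\in L^1(\mu)$ is covered, up to a null set, by countably many $C^2$ hypersurfaces. On each of them $H$ agrees $\mu$-a.e.\ with the classical mean curvature vector.
\end{itemize}

The dissipation of \eqref{eq:AC} will control $\eps^{-1}\int|f_\eps|^p$, where $f_\eps$ is the right-hand side of the equation. This does not imply the bound on $\eps^{-1}\int f_\eps^2$ required in (R1), because $f_\eps$ need not be concentrated near the interface. The next theorem closes this gap.

\begin{theorem}\label{thm:static}
Let $u_\eps\in C^\infty(\Omega)$, $|u_\eps|\le1$ and $f_\eps=\eps\Delta u_\eps-F'(u_\eps)/\eps$. Suppose that $e_\eps(u_\eps)\dd x\rightharpoonup\mu$ and $\eps^{-1}\int|f_\eps|^p\le L$. Then
\begin{itemize}
\item[(i)] $\mu$ is an integral interface and $\int|H|^p\dd\mu\le C(p)L$;
\item[(ii)] $\xi_\eps(u_\eps)\to0$ in $L^1$ and $\eps\nabla u_\eps\otimes\nabla u_\eps\dd x\rightharpoonup\nu\otimes\nu\,\mu$;
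\item[(iii)] $|u_\eps|\to1$ locally uniformly in $\Omega\setminus\spt\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it \underline{Removing the bulk forcing:}}
Put $k_2(s)=\int_0^s(2-3y^2)_+\dd y$ and $k_1=F'+k_2$, so that $k_1'=\max(F'',1)$. Let $v_\eps\in C^2(\Omega)$ solve the monotone equation
\[
-\eps^2\Delta v_\eps+k_1(v_\eps)=k_2(u_\eps).
\]
Comparison with $\pm1$ gives $|v_\eps|\le1$. The difference $w=u_\eps-v_\eps$ solves $-\eps^2\Delta w+a(x)w=-\eps f_\eps$ with $a\ge1$. Hence $|w|\le\eps(1-\eps^2\Delta)^{-1}|f_\eps|$. The kernel of this resolvent has integral one and $L^{1+\alpha}$ norm $O(\eps^{-d/p})$, so
\[
\|w\|_p\le\eps\|f_\eps\|_p,\qquad \|w\|_\infty\le C\eps^{1-n/p}\to0 .
\]
Testing the equation with $w$ also gives $\eps\|\nabla w\|_2^2+\eps^{-1}\|w\|_2^2\le\eps\|f_\eps\|_2^2\to0$. Consequently $e_\eps$, $\xi_\eps$ and $\eps\nabla u_\eps\otimes\nabla u_\eps$ change by $o(1)$ in $L^1$ when $u_\eps$ is replaced by $v_\eps$.

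Now
\[
g_\eps:=\eps\Delta v_\eps-F'(v_\eps)/\eps=\big(k_2(v_\eps)-k_2(u_\eps)\big)/\eps
\]
satisfies $|g_\eps|\le2|w|/\eps$. For small $\eps$ it vanishes outside the set $\{|u_\eps|<0.9\}$, and on this set $\eps^{-1}\le Ce_\eps(u_\eps)$. By H\"older's inequality, for continuous $\varphi\ge0$,
\begin{equation}\label{eq:willmore}
\limsup_{\eps\to0}\frac1\eps\int\varphi g_\eps^2\le CL^{2/p}\Big(\int\varphi^{p/(p-2)}\dd\mu\Big)^{1-2/p}.
\end{equation}
Thus (R1) applies to $v_\eps$ and yields integrality and (ii). By \eqref{eq:stress}, the Cauchy--Schwarz inequality, and \eqref{eq:willmore} with $\varphi=|X|^{1-\alpha}$,
\[
\Big|\int H\cdot X\dd\mu\Big|=\lim\Big|\int g_\eps X\cdot\nabla v_\eps\Big|\le CL^{1/p}\|X\|_{L^{1+\alpha}(\mu)} .
\]
This proves (i).

{\it \underline{Uniform convergence:}}
If (iii) fails, then along a subsequence there are $x_\eps\to x_*\notin\spt\mu$ with $|v_\eps(x_\eps)|$ bounded away from $1$. Since $\eps g_\eps\to0$ uniformly, a subsequence of $v_\eps(x_\eps+\eps\,\cdot)$ converges in $C^1_{\rm loc}$ to an entire solution $U$ with $F(U(0))>0$. By (R2) there is $c\in(0,\sigma\omega_n)$ with $\int_{B_R}e_1(U)\ge2cR^n$ for all $R\ge1$.

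Let $r_\eps$ be the smallest $r\ge\eps$ such that $\int_{B_r(x_\eps)}e_\eps(v_\eps)\le cr^n$. Then $r_\eps\to0$, because $x_*\notin\spt\mu$, and $\eps/r_\eps\to0$, by the choice of $c$. Apply (R1) on $B_1$ to $v_\eps(x_\eps+r_\eps\,\cdot)$ with parameter $\eps/r_\eps$. Its curvature term equals $r_\eps^{3-d}\int_{B_{r_\eps}(x_\eps)}g_\eps^2/\eps$, which tends to zero by \eqref{eq:willmore}. The limit $\mu'$ is therefore an integral interface with $H=0$. It satisfies $\mu'(\overline B_s)\ge cs^n$ for $s<1$, so $0\in\spt\mu'$. But $\mu'(B_1)\le c<\sigma\omega_n$, contrary to (R3).
\end{proof}

The second result is a uniform version of the quadratic height decay of Sch\"atzle \cite{Schatzle}. We include a proof of the form we need.

\begin{lemma}\label{lem:flat}
Let $\mu$ be an integral interface with $H\in L^p(\mu)$. For $\mu$-a.e.\ $x_0$ there are orthonormal coordinates $(x',x_d)$ centered at $x_0$ and a quadratic form $P$ on $\R^n$ such that $\nu(x_0)=\pm\mathbf e_d$, $H(x_0)=(\Delta P)\mathbf e_d$, and
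\[
x_d=P(x')+o(|x'|^2)\qquad\text{as }x\to0\text{ in }\spt\mu .
\]
\end{lemma}

\begin{proof}
Write one of the hypersurfaces in (R4) locally as $\{w=0\}$, with $w\in C^2$ and $\nabla w\ne0$. Put $k=(I-\nu\otimes\nu):\nabla^2w+H\cdot\nabla w$. By (R4), $k=0$ $\mu$-a.e.\ on $\{w=0\}$. Hence at $\mu$-a.e.\ $x_0$ of this set,
\begin{equation}\label{eq:leb}
\mu\big(B_r(x_0)\cap\{w\ne0\}\big)+\int_{B_r(x_0)}|k|^p\dd\mu=o(r^n).
\end{equation}
It suffices to show that $S(r):=\sup_{B_r(x_0)\cap\spt\mu}|w|=o(r^2)$.

Let $\psi=\sqrt{w^2+\delta^2}$, and let $\nabla^T$ denote the tangential gradient. Taking $X=\varphi\nabla\psi$ in \eqref{eq:firstvar} gives $\int\nabla\varphi\cdot\nabla^T\psi\dd\mu\le\int\varphi|k|\dd\mu$ for $\varphi\ge0$. Fix $y\in B_r(x_0)\cap\spt\mu$ and a smooth nonincreasing $\gamma$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Set $\gamma_s=\gamma(|x-y|/s)$ and $I(s)=s^{-n}\int\psi\gamma_s\dd\mu$. We have $\gamma_s\,(x-y)=-\nabla\varphi_s$ for a function $0\le\varphi_s\le s^2\mathbf 1_{B_s(y)}$. Therefore \eqref{eq:firstvar} with $X=\psi\gamma_s\,(x-y)$ gives
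\[
I'(s)\ge s^{-n-1}\int\gamma_s\,(x-y)\cdot(\nabla^T\psi+\psi H)\dd\mu\ge-s^{-n}\int_{B_s(y)}\big(s|k|+\psi|H|\big)\dd\mu .
\]
Integrate over $(0,r)$, use H\"older's inequality and (R3), and let $\delta\to0$. This yields
\[
|w(y)|\le Cr^{-n}\int_{B_r(y)}|w|\dd\mu+Cr^{2-n/p}\|k\|_{L^p(B_r(y),\mu)}+Cr^{1-n/p}S(2r).
\]
By \eqref{eq:leb}, $S(r)\le o(1)S(2r)+o(r^2)$. Iteration gives $S(r)=o(r^2)$.
\end{proof}

\section{Local energy balance}\label{sec:compact}

From now on $u=u_\eps$ solves \eqref{eq:AC} with data \eqref{eq:data}. The solution is global and unique, and $|u|\le1$; see \cite{DYZ} and \cite[Proposition 2.2]{DG}. Differentiating Duhamel's formula in $x$ and $t$ gives linear Volterra equations with kernels $O(t^{\alpha-1})$. Hence $u$ and $t^{1-\alpha}\partial_tu$ belong to $C([0,\infty);C^k(\Omega))$ for every $k$. This regularity serves only to justify computations for fixed $\eps$. Constants $C$ below do not depend on $\eps$.

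Extend $u$ by $u_\eps^0$ for $t<0$. With $\kappa=\alpha/\Gamma(1-\alpha)$,
\begin{equation}\label{eq:marchaud}
\pa u(t)=\kappa\int_{-\infty}^t\frac{u(t)-u(s)}{(t-s)^{1+\alpha}}\dd s .
\end{equation}
We take \eqref{eq:marchaud} as the definition of $\pa$ for functions with an arbitrary bounded past. It shows that $\pa\Theta(g)\le\Theta'(g)\pa g$ for convex $\Theta\in C^1$. Define
\begin{gather*}
f_\eps=\eps^\alpha\pa u,\qquad j_\eps=-\eps\,\partial_tu\,\nabla u,\\
m_\eps=\frac{\kappa\eps^\alpha}2\int_{-\infty}^t\frac{(u(t)-u(s))^2}{(t-s)^{1+\alpha}}\dd s,\qquad
D_\eps=\frac{\kappa(1+\alpha)\eps^\alpha}2\int_{-\infty}^t\frac{(u(t)-u(s))^2}{(t-s)^{2+\alpha}}\dd s .
\end{gather*}
Differentiation gives $\partial_tm_\eps=f_\eps\partial_tu-D_\eps$, while the equation gives $\partial_te_\eps+\dv j_\eps=-f_\eps\partial_tu$. Thus
\begin{equation}\label{eq:balance}
\partial_t(e_\eps+m_\eps)+\dv j_\eps=-D_\eps .
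\end{equation}
This is the local form of the modified energy law of \cite{QTWY}:
\begin{equation}\label{eq:global}
E_\eps(t)+\int_\Omega m_\eps(t)+\int_0^t\!\!\int_\Omega D_\eps=E_\eps(0)\le\Lambda .
\end{equation}
Splitting the integral for $m_\eps$ at $t-s=\tau$ gives $m_\eps\le\tau D_\eps+C(\eps/\tau)^\alpha$ for every $\tau>0$. Therefore
\begin{equation}\label{eq:m}
m_\eps\to0\quad\text{in }L^1(\Omega\times(0,T))\text{ for every }T .
\end{equation}

Write $\delta_hu(t)=u(t)-u(t-\eps h)$, and let $\|\cdot\|$ be the norm of $L^2(\Omega\times\R)$.

\begin{lemma}\label{lem:apriori}
For $0<h\le1$ and $T>0$,
\begin{gather}
\eps^{-1}|f_\eps|^p\le CD_\eps,\label{eq:fp}\\
\|\delta_hu\|^2\le C\eps h^{1+\alpha},\qquad \eps\|\nabla\delta_hu\|^2\le Ch,\label{eq:incr}\\
\int_0^T\!\!\int_\Omega|\nabla u|\le C_T.\label{eq:bv}
\end{gather}
\end{lemma}

\begin{proof}
Split \eqref{eq:marchaud} at $t-s=\eps\tau$ and use the Cauchy--Schwarz inequality on the recent part. We get $|f_\eps|\le C(\eps D_\eps)^{1/2}\tau^{(1-\alpha)/2}+C\tau^{-\alpha}$. Optimizing in $\tau$ gives \eqref{eq:fp}.

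Let $\omega(h)=\|\delta_hu\|$. By \eqref{eq:global}, $\int_0^\infty\omega(s)^2s^{-2-\alpha}\dd s\le C\eps$. Averaging the square of $\omega(h)\le\omega(s)+\omega(h-s)$ over $s\in(0,h)$ gives $\omega(h)^2\le\frac4h\int_0^h\omega^2\le C\eps h^{1+\alpha}$.

Next let $N(t)=\int_\Omega|\delta_hu(t)|^2$. Since $F''\ge-1$, the equation gives
\[
\frac{\eps^\alpha}2\pa N+\eps\int_\Omega|\nabla\delta_hu|^2\le\frac N\eps\qquad\text{for }t>\eps h .
\]
For $0<t\le\eps h$ we have $\delta_hu=u(t)-u_\eps^0$, so the bound on $m_\eps$ in \eqref{eq:global} gives $N(t)\le C(t/\eps)^\alpha$. The formula
\begin{equation}\label{eq:intcaputo}
\int_0^T\pa N\dd t=\frac1{\Gamma(1-\alpha)}\int_0^T\frac{N(s)-N(0)}{(T-s)^\alpha}\dd s
\end{equation}
then shows that $\eps^\alpha\int_{\eps h}^T\pa N\ge-C\eps h$. The interval $(0,\eps h)$ contributes at most $C\eps h$ to $\eps\|\nabla\delta_hu\|^2$, by the energy bound. This proves \eqref{eq:incr}.

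Finally, $y=\partial_iu$ solves $\eps^{1+\alpha}\pa y-\eps^2\Delta y+2y=3\sqrt2\,b(u)y$, and $b(u)|y|\le e_\eps$. Multiply by $y/\sqrt{y^2+\delta^2}$, integrate using \eqref{eq:intcaputo}, and let $\delta\to0$. We obtain
\[
2\int_0^T\!\!\int_\Omega|y|\le3\sqrt2\,\Lambda T+C\eps^{1+\alpha}T^{1-\alpha}\int_\Omega|y(0)| .
\]
Since $\int_\Omega|y(0)|\le C\eps^{-1/2}$, \eqref{eq:bv} follows.
\end{proof}

We have no $L^1$ bound for the flux $j_\eps$. The following estimate replaces it.

\begin{lemma}\label{lem:flux}
For every compactly supported Lipschitz field $X$ on $\Omega\times\R$ and $0<h\le1$,
\[
\Big|\iint X\cdot j_\eps\Big|\le Ch^{-1/2}\Big(\iint_{t>0}\eps(X\cdot\nabla u)^2\Big)^{1/2}+Ch^{\alpha/2}\|X\|_\infty+C\eps\|\partial_tX\|_{L^2_tL^\infty_x}.
\]
\end{lemma}

\begin{proof}
Put $j^h=-h^{-1}\delta_hu\,\nabla u$. By \eqref{eq:incr}, $|\iint X\cdot j^h|$ is bounded by the first term on the right. From $\delta_{2h}u(t)=\delta_hu(t)+\delta_hu(t-\eps h)$ we get
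\[
\iint X\cdot(j^{2h}-j^h)=\frac1{2h}\iint\delta_hu(t)\,\big[(X\cdot\nabla u)(t)-(X\cdot\nabla u)(t+\eps h)\big].
\]
By \eqref{eq:incr} and the energy bound, the modulus of this expression is at most
\[
Ch^{\alpha/2}\|X\|_\infty+C\eps h^{(1+\alpha)/2}\|\partial_tX\|_{L^2_tL^\infty_x}.
\]
Sum these bounds with $h$ replaced by $2^{-i}h$, $i\ge1$. The lemma follows because $j^h\to j_\eps$ in $L^1_{\rm loc}$ as $h\to0$ with $\eps$ fixed.
\end{proof}

\begin{theorem}\label{thm:compact}
Every sequence $\eps\to0$ has a subsequence with the following properties.
\begin{itemize}
\item[(i)] For $t=0$ and a.e.\ $t>0$, $e_\eps(u_\eps(t))\dd x\rightharpoonup\mu_t$ and $u_\eps(t)\to\chi(t)$ in $L^1(\Omega)$, where $|\chi|=1$ and $\frac\sigma2|\nabla\chi(t)|\le\mu_t$.
\item[(ii)] For a.e.\ $t$, $\mu_t$ is an integral interface. With $\mu=\mu_t\dd t$ on $\Omega\times(0,\infty)$, we have $H\in L^p(\mu)$. On bounded time intervals, $\xi_\eps\to0$ in $L^1$ and $\eps\nabla u\otimes\nabla u\dd x\dd t\rightharpoonup\nu\otimes\nu\,\mu$.
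\item[(iii)] $D_\eps\dd x\dd t\rightharpoonup\D$ on $\Omega\times[0,\infty)$. There is a field $V$, parallel to $\nu$ and $\mu$-integrable on bounded time intervals, such that
\begin{equation}\label{eq:limitbalance}
\int\varphi(\cdot,0)\dd\mu_0+\int(\partial_t\varphi+V\cdot\nabla\varphi)\dd\mu=\int\varphi\dd\D\qquad\forall\varphi\in C_c^1(\Omega\times\R).
\end{equation}
\item[(iv)] With $\chi(t)=\chi(0)$ for $t<0$, we have $\partial_t\chi=\lambda_0\mu$ on $\Omega\times\R$, where $\lambda_0$ is $\mu$-integrable on bounded time intervals.
\end{itemize}
\end{theorem}

\begin{proof}
{\it \underline{The measures:}}
For $\varphi\in C^2(\Omega)$ the functions $y_\eps(t)=\int_\Omega\varphi(e_\eps+m_\eps)$ are uniformly bounded. Test \eqref{eq:balance} with $\varphi(x)\int_t^{t+\tau}\zeta(s)\dd s$, where $|\zeta|\le\mathbf 1_{(\tau,T)}$. Lemma \ref{lem:flux} with $h=1$ gives
\[
\int_\tau^T|y_\eps(t)-y_\eps(t-\tau)|\dd t\le C_{\varphi,T}(\tau+\eps).
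\]
So $y_\eps$ is precompact in $L^1(0,T)$ along any sequence $\eps\to0$. By \eqref{eq:m} and a diagonal argument, the energy measures converge for a.e.\ $t$. We may also assume that they converge at $t=0$.

{\it \underline{The phases:}}
Let $\Phi(s)=\int_0^sb$, so that $\Phi(\pm1)=\pm\sigma/2$. We have $|\nabla\Phi(u)|\le e_\eps$ and $|\delta_h\Phi(u)|\le b(u)|\delta_hu|+|\delta_hu|^2$. By \eqref{eq:incr},
\begin{equation}\label{eq:Phi}
\frac1{\eps h}\iint|\varphi\,\delta_h\Phi(u)|\le Ch^{-1/2}\Big(\iint_{t>0}\varphi^2e_\eps\Big)^{1/2}+Ch^\alpha\|\varphi\|_\infty .
\end{equation}
A time translation by $\tau$ therefore changes $\Phi(u)$ by $O(\tau+\eps)$ in $L^1_{\rm loc}$. Hence $\Phi(u)$ is precompact in $L^1_{\rm loc}$. Since $F(u)\to0$, (i) follows, using lower semicontinuity of the variation and, at $t=0$, compactness in $BV$.

{\it \underline{Integrality:}}
The functions $L_\eps(t)=\eps^{-1}\int_\Omega|f_\eps|^p$ are bounded in $L^1(0,\infty)$ by \eqref{eq:fp}. Fatou's lemma and Theorem \ref{thm:static}(i) give integrality and $H\in L^p(\mu)$. Here $\nu\otimes\nu$ and $H$ have Borel representatives in $(x,t)$, since they are obtained from $\mu_t$ by blow-up and differentiation. The rest of (ii) follows from Theorem \ref{thm:static}(ii) and this observation:
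\begin{itemize}
\item[$(*)$] Let $R_\eps(t)$ be uniformly bounded. Suppose that, for a.e.\ $t$, it tends to zero along every subsequence on which $L_\eps(t)$ is bounded. Then $R_\eps\to0$ in $L^2(0,T)$.
\end{itemize}
Indeed, $R_\eps\mathbf 1_{\{L_\eps\le L\}}\to0$ a.e.\ for each $L$, and $|\{L_\eps>L\}|\le C/L$.

{\it \underline{The velocity:}}
By Lemma \ref{lem:flux} and (ii), a subsequence of $j_\eps$ converges to a distribution $j$ with
\[
|j(X)|\le Ch^{-1/2}\|X\cdot\nu\|_{L^2(\mu)}+Ch^{\alpha/2}\|X\|_\infty\qquad\forall h\in(0,1].
\]
Thus $j$ is a Radon measure, and the inequality extends to bounded Borel fields with compact support. Letting $h\to0$ shows that $j(X)=0$ whenever $X\cdot\nu=0$ $\mu$-a.e. Hence $j=V\mu$ with $V$ parallel to $\nu$, and \eqref{eq:limitbalance} follows from \eqref{eq:balance} and \eqref{eq:m}. For fixed $h$, $\delta_h\Phi(u)/(\eps h)\to\frac\sigma2\partial_t\chi$ as distributions. The same argument applied to \eqref{eq:Phi} therefore gives (iv).
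\end{proof}

We fix this subsequence. It remains to express $V$, and to bound $\D$, in terms of $H$.

\section{Lower bound of dissipation}\label{sec:diss}

Define $G(h)=\int_\R(q(z+h)-q(z))^2\dd z$. Since $q$ is odd,
\[
G'(h)=2\int_\R\big(q(z)-q(z-h)\big)q'(z)\dd z=\int_\R\big(q(z+h)-q(z-h)\big)q'(z)\dd z .
\]
Two integrations by parts in \eqref{eq:law} give
\begin{equation}\label{eq:calpha}
\sigma c_\alpha=\frac\kappa2\int_0^\infty\frac{G'(h)}{h^{1+\alpha}}\dd h=\frac{\kappa(1+\alpha)}2\int_0^\infty\frac{G(h)}{h^{2+\alpha}}\dd h .
\end{equation}
We first show that, per unit of energy, the spatial increments of $u$ are no larger than those of $q$.

\begin{lemma}\label{lem:space}
For $\varphi\in C_c^\infty(\Omega\times(0,\infty))$ and $a\in\R^d$, let
\[
I_\eps(a)=\frac1\eps\iint\varphi^2\,|u(x+\eps a,t)-u(x,t)|^2 .
\]
Then $I_\eps(a)\le C_\varphi\min(|a|,|a|^2)$ and $\limsup_{\eps\to0}I_\eps(a)\le\sigma^{-1}G(|a|)\int\varphi^2\dd\mu$.
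\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:global} and \eqref{eq:bv}. For the second, we claim that every $A\in C^\infty([-1,1])$ with $A(\pm1)=0$ satisfies
\begin{equation}\label{eq:levels}
\frac1\eps\iint\varphi^2A(u)b(u)\to\frac1\sigma\int_{-1}^1A(y)\dd y\int\varphi^2\dd\mu .
\end{equation}
For $A=b$ this holds because $b(u)^2/\eps=e_\eps-\xi_\eps$. We may thus assume $\int_{-1}^1A=0$. Then $B(y)=b(y)^{-1}\int_{-1}^yA$ is smooth on $[-1,1]$, and $Ab=b^2B'+F'B$. Multiplying \eqref{eq:AC} by $\varphi^2B(u)$ gives
\[
\iint\varphi^2\big(\eps|\nabla u|^2B'(u)+\eps^{-1}F'(u)B(u)\big)=-\iint B(u)\big(\varphi^2f_\eps+\eps\nabla u\cdot\nabla\varphi^2\big)\to0 .
\]
Since $\eps|\nabla u|^2=b(u)^2/\eps+2\xi_\eps$, the claim follows.

Write $|u(x+\eps a)-u(x)|^2$ as the integral of its derivative along the segment, and translate the variable $x$. Do the same for $-a$ and average. Translating $\varphi$ costs $O(\eps)$ by \eqref{eq:bv}, so
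\begin{equation}\label{eq:Ia}
I_\eps(a)=\int_0^1\!\!\iint\varphi^2\big(u(x+\eps sa)-u(x-\eps sa)\big)\,a\cdot\nabla u(x)\dd x\dd t\dd s+O(\eps).
\end{equation}
Let $r=\big|\eps|\nabla u|-b(u)\big|$. Then $r^2\le2\eps|\xi_\eps|$, so $r=o(\sqrt\eps)$ in $L^2(\Omega\times(0,T))$. The function $y(s)=u(x+\eps sa)$ satisfies $|y'|\le|a|(b(y)+r(x+\eps sa))$. The flow of $y'=b(y)$ is $\Psi_z(y)=(y+q(z))/(1+yq(z))$. Put $A_z=\Psi_z-\Psi_{-z}$. Gronwall's inequality gives, for $0\le s\le1$,
\[
|u(x+\eps sa)-u(x-\eps sa)|\le A_{s|a|}(u(x))+C_a\int_{-1}^1r(x+\eps s'a)\dd s' .
\]
The last term contributes $o(1)$ to \eqref{eq:Ia}. Since $A_{s|a|}\le C_ab$, replacing $|\nabla u|$ by $b(u)/\eps$ in the remaining term also costs $o(1)$. Finally, $A_z$ is smooth, vanishes at $\pm1$, and satisfies $\int_{-1}^1A_z=G'(z)$. By \eqref{eq:levels},
\[
\limsup_{\eps\to0}I_\eps(a)\le\frac{|a|}\sigma\int_0^1G'(s|a|)\dd s\int\varphi^2\dd\mu=\frac{G(|a|)}\sigma\int\varphi^2\dd\mu .\qedhere
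\]
\end{proof}

\begin{theorem}\label{thm:diss}
As measures, $\D\ge c_\alpha^{-1/\alpha}|H|^{p}\mu$.
\end{theorem}

\begin{proof}
For $g\in C_c^1(\Omega\times\R)$ and $Y\in\R^d\times\R$, define the seminorm
\[
[g]_Y^2=\frac{\kappa(1+\alpha)}2\int_0^\infty\frac{\|g-g(\cdot-hY)\|^2}{h^{2+\alpha}}\dd h .
\]
Let $(k,\omega)$ be the Fourier variables dual to $(x,t)$. We have $\kappa(1+\alpha)\int_0^\infty(1-\cos h)h^{-2-\alpha}\dd h=\sin\frac{\pi\alpha}2$, and $\pa$ has symbol $(i\omega)^\alpha$. Plancherel's theorem therefore gives
\[
[g]_Y^2=\sin\frac{\pi\alpha}2\int|Y\cdot(k,\omega)|^{1+\alpha}|\hat g|^2,\qquad
\iint\pa g\;a\cdot\nabla g=\sin\frac{\pi\alpha}2\int\omega^{\langle\alpha\rangle}(a\cdot k)|\hat g|^2 ,
\]
where the integrals on the right include summation over $k$. By Young's inequality,
\begin{equation}\label{eq:young}
\Big|\iint\pa g\;a\cdot\nabla g\Big|\le\frac1p[g]_{(0,1)}^2+\frac1{1+\alpha}[g]_{(a,0)}^2 .
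\end{equation}

Take $g=\varphi u$ with $\varphi\in C_c^\infty(\Omega\times(0,\infty))$, and multiply by $\eps^\alpha$. The commutator $\pa(\varphi u)-\varphi\pa u$ is uniformly bounded, by \eqref{eq:marchaud}. Using \eqref{eq:fp}, \eqref{eq:bv}, then \eqref{eq:stress} and Theorem \ref{thm:compact}(ii), we find
\[
\eps^\alpha\iint\pa g\;a\cdot\nabla g=\iint\varphi^2f_\eps\,a\cdot\nabla u+o(1)\to-\int\varphi^2H\cdot a\dd\mu .
\]
Replacing the increments of $\varphi u$ by $\varphi$ times those of $u$ changes $[g]_Y$ by at most $[\varphi]_Y$, because $|u|\le1$. Hence $\eps^\alpha[g]_{(0,1)}^2\to\int\varphi^2\dd\D$. Likewise Lemma \ref{lem:space}, whose first bound provides an integrable majorant, and \eqref{eq:calpha} give
\[
\limsup_{\eps\to0}\eps^\alpha[g]_{(a,0)}^2=\limsup_{\eps\to0}\frac{\kappa(1+\alpha)}2\int_0^\infty\frac{I_\eps(-ha)}{h^{2+\alpha}}\dd h\le c_\alpha|a|^{1+\alpha}\int\varphi^2\dd\mu .
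\]
Thus \eqref{eq:young} implies, $\mu$-a.e.\ and for all rational $a$,
\[
\frac{{\rm d}\D}{{\rm d}\mu}\ge p\Big(H\cdot a-\frac{c_\alpha}{1+\alpha}|a|^{1+\alpha}\Big).
\]
The supremum of the right-hand side is $c_\alpha^{-1/\alpha}|H|^p$.
\end{proof}

\section{Velocity of the limit interface}\label{sec:vel}

Because of the memory, a comparison argument cannot be started at $t_0>0$ from information on $u(t_0)$ alone. We first show that at almost every time the recent past is under control as well.

\begin{lemma}\label{lem:past}
After passing to a further subsequence, a.e.\ $t_0>0$ has the following property. For every compact $K\subset\Omega\setminus\spt\mu_{t_0}$ and every $\delta>0$ there is $\tau_0>0$ such that, for all small $\eps$,
\begin{equation}\label{eq:past}
\frac1\tau\int_{t_0-\tau}^{t_0}\max_K|u_\eps(s)-\chi(t_0)|\dd s\le\frac\delta2\qquad\forall\tau\in(0,\tau_0].
\end{equation}
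Here $\chi(t_0)$ is locally constant outside $\spt\mu_{t_0}$ by Theorem \ref{thm:compact}(i).
\end{lemma}

\begin{proof}
Fix a sign and a closed ball $B$ with rational center and radius. Let $A$ be the set of $s>0$ such that $\mu_s=0$ and $\chi(s)=\pm1$ on the open concentric ball of twice the radius. By Theorem \ref{thm:static}(iii) and $(*)$, the functions $\mathbf 1_{A\cap(0,T)}(s)\max_B|u_\eps(s)\mp1|$ tend to zero in $L^2$. So do their Hardy--Littlewood maximal functions. Along a diagonal subsequence, these maximal functions tend to zero a.e., for all balls, both signs and all $T\in\mathbb N$.

At a density point $t_0$ of $A$, the times outside $A$ contribute arbitrarily little to the average in \eqref{eq:past} if $\tau_0$ is small. This proves the assertion for $K=B$ and a.e.\ $t_0\in A$. A general $K$ is covered by finitely many such balls.
\end{proof}

The barrier in the next lemma is a corrected profile of the kind used in \cite{DG}. The additional work is to start it at time $t_0$ with only \eqref{eq:past} in place of an ordering of the histories.

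\begin{lemma}\label{lem:barrier}
Let $t_0$ be as in Lemma \ref{lem:past}. Let $(O_t)_{t_0\le t\le t_1}$ be a smooth family of open sets with smooth boundaries, and let $\rho$ be the signed distance to $\partial O_t$, negative in $O_t$. Suppose that $O_{t_0}$ is connected and disjoint from $\spt\mu_{t_0}$, and that
\begin{equation}\label{eq:strict}
c_\alpha(\partial_t\rho)^{\langle\alpha\rangle}>\Delta\rho\qquad\text{on }\{\rho=0\}.
\end{equation}
Then $\mu\big(\{(x,t):t_0<t<t_1,\ x\in O_t\}\big)=0$.
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$; formula \eqref{eq:marchaud} is unaffected. By symmetry, assume that $\chi(0)=-1$ on $O_0$. It suffices to treat $\rho+s$ for all small $s>0$, so we may assume that $\overline{O_0}$ is disjoint from the support. Choose $\ell,\eta_0>0$ such that:
\begin{itemize}
\item on $\{|\rho|\le2\ell\}$, $\rho$ is smooth and $c_\alpha(\partial_t\rho)^{\langle\alpha\rangle}\ge\Delta\rho+\eta_0$;
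\item the set $K=\{\rho(\cdot,0)\le\ell/2\}$ is disjoint from the support, and $\chi(0)=-1$ on $K$.
\end{itemize}
Replace $\rho$ by $\vartheta(\rho)$, where $\vartheta$ is smooth, odd, nondecreasing, equal to the identity on $[0,\ell]$ and constant on $[3\ell/2,\infty)$. Extend it smoothly to $t<0$ with bounded derivatives.

{\it \underline{A supersolution:}}
Let $\mathsf L=-\partial_z^2+F''(q)$. Suppose that $g$ is continuous, tends to $g_\infty$ as $|z|\to\infty$, and satisfies $\int gq'=0$. Then
\[
\psi(z)=q'(z)\int_0^z\frac1{q'(s)^2}\int_s^\infty g(y)q'(y)\dd y\dd s
\]
solves $\mathsf L\psi=g$. The exponential tails of $q'$ show that $\psi,\psi',\psi''$ are bounded, and that $\psi\to g_\infty/2$ and $\psi''\to0$ as $|z|\to\infty$. Define
\[
\mathcal A(z,v)=\kappa\int_0^\infty\frac{q(z)-q(z-vh)}{h^{1+\alpha}}\dd h=v_+^\alpha\mathcal A(z,1)+v_-^\alpha\mathcal A(z,-1).
\]
The functions $\mathcal A(\cdot,\pm1)$ vanish at infinity, and $\int\mathcal A(\cdot,\pm1)q'=\pm\sigma c_\alpha$ by \eqref{eq:calpha}. We can therefore solve
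\[
\mathsf L\psi_\pm=\pm c_\alpha q'-\mathcal A(\cdot,\pm1),\qquad \mathsf L\psi_0=\sigma/2-q' .
\]
Let $a_\pm(x,t)$ be smooth uniform approximations of $(\partial_t\rho)_\pm^\alpha$ with bounded derivatives, and put
\[
\psi=a_+\psi_++a_-\psi_-+\eta_0\psi_0,\qquad U=q(z)+\eps\psi(z,x,t),\qquad z=\rho/\eps .
\]
We have $|U(t)-U(t-\eps h)|\le C\min(h,1)$. This difference equals $q(z)-q(z-h\partial_t\rho)+O(\eps)$, uniformly for bounded $h$. Moreover $|\nabla\rho|=1$ for $|\rho|<\ell$, while $q'(z)$, $q''(z)/\eps$ and $\partial_z^2\psi$ tend to zero uniformly for $|\rho|\ge\ell$. Hence, uniformly on $\Omega\times[0,t_1]$,
\[
\eps^\alpha\pa U-\eps\Delta U+\eps^{-1}F'(U)=\mathcal A(z,\partial_t\rho)-q'(z)\Delta\rho+\mathsf L\psi+o(1).
\]
Up to the approximation error in $a_\pm$, the right-hand side equals
\[
q'(z)\big(c_\alpha(\partial_t\rho)^{\langle\alpha\rangle}-\Delta\rho-\eta_0\big)+\sigma\eta_0/2+o(1).
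\]
We can thus fix $a_\pm$ so that, for small $\eps$,
\begin{equation}\label{eq:super}
\eps^\alpha\pa U-\eps\Delta U+\eps^{-1}F'(U)\ge\eta:=\sigma\eta_0/4 .
\end{equation}
Since $\psi\to\eta>0$ as $z\to\infty$, we also have $U>1$ wherever $\rho\ge\ell/4$, for small $\eps$.

{\it \underline{Comparison:}}
Let $0<\delta\le0.05$, to be fixed below. Let $\beta$ solve $\eps^{1+\alpha}\pa\beta=-\beta$ for $t>0$, with $\beta=\delta$ for $t\le0$. It is a Mittag-Leffler function, and $0<\beta\le\delta\min(1,C\eps^{1+\alpha}t^{-\alpha})$. We claim that, for small $\eps$,
\begin{equation}\label{eq:comp}
u<U+\beta\qquad\text{on }\Omega\times[0,t_1].
\end{equation}
At $t=0$ this holds outside $K$ because $U>1$ there. It holds on $K$ by \eqref{eq:past} with $\tau\to0$, since $U\ge-1-C\eps$.

Suppose that $t>0$ is the first time at which $u=U+\beta$, at some point $x$. Subtract \eqref{eq:super} from the equation for $u$. Use $\Delta(u-U)(x,t)\le0$, and use $u\le U+\beta$ on $[0,t]$ in \eqref{eq:marchaud}. We obtain
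\begin{equation}\label{eq:touch}
Z+\eps^{1+\alpha}J\le-\eps\eta,
\end{equation}
where
\[
Z=\big(F'(U+\beta)-F'(U)-\beta\big)(x,t),\qquad J=\kappa\int_{-\infty}^0\frac{\delta+U(x,s)-u(x,s)}{(t-s)^{1+\alpha}}\dd s .
\]
In every case $Z\ge-2\beta\ge-C\delta\eps^{1+\alpha}t^{-\alpha}$ and $J\ge-Ct^{-\alpha}$. So \eqref{eq:touch} forces $t\le R\eps$, where $R$ does not depend on $\delta$ or $\eps$. Since $U(x,t)<1$, it follows that $x\in K$.

For small $\eps$, the numerator in $J$ is at least $[\delta/2-(1+u)]+[1+q(\rho/\eps)]$. On $(-\tau_0,0)$ the kernel $(t-s)^{-1-\alpha}$ is a positive superposition of indicators of intervals $(-\tau,0)$. By \eqref{eq:past}, the first bracket therefore contributes a nonnegative amount on $(-\tau_0,0)$. Thus
\[
J\ge J_0-C\tau_0^{-\alpha},\qquad J_0=\kappa\int_{-t}^0\frac{1+q(\rho(x,s)/\eps)}{(t-s)^{1+\alpha}}\dd s\ge0 .
\]
As $C\eps^{1+\alpha}\tau_0^{-\alpha}<\eps\eta$ for small $\eps$, \eqref{eq:touch} gives $Z+\eps^{1+\alpha}J_0<0$.

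If $|q(\rho(x,t)/\eps)|\ge0.9$, then $F''\ge1$ between $U$ and $U+\beta$. Hence $Z\ge0$, a contradiction. Otherwise $|\rho(x,s)|\le C(1+R)\eps$ for $|s|\le t$. Then $J_0\ge ct^{-\alpha}$, with $c>0$ independent of $\delta$ and $\eps$, and
\[
Z+\eps^{1+\alpha}J_0\ge(c-C\delta)\eps^{1+\alpha}t^{-\alpha}.
\]
Fixing $\delta<c/C$ gives a contradiction again, and \eqref{eq:comp} is proved.

By \eqref{eq:comp}, $0\le1+u\le C\eps$ on compact subsets of $\{\rho<0,\ 0<t<t_1\}$. On these sets $e_\eps=2F(u)/\eps+\xi_\eps\to0$ in $L^1$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:vel}
The field $V$ of Theorem \ref{thm:compact} satisfies \eqref{eq:law} $\mu$-a.e., and $\partial_t\chi+V\cdot\nabla\chi=0$ on $\Omega\times(0,\infty)$.
\end{theorem}

\begin{proof}
{\it \underline{Choice of a point:}}
Write $\nabla\chi=\lambda\mu$ on $\Omega\times(0,\infty)$, with $|\lambda|\le2/\sigma$. Let
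\[
Q_r=(x_0+[-r,r]^d)\times[t_0-r^2,t_0+r^2].
\]
The Besicovitch covering and differentiation theorems hold for these centered boxes, since their sides increase with $r$ \cite[Chapter I]{Guzman}. Hence, for a.e.\ $t_0$ and $\mu_{t_0}$-a.e.\ $x_0$:
\begin{itemize}
\item Lemma \ref{lem:past} applies at $t_0$, Lemma \ref{lem:flat} applies to $\mu_{t_0}$ at $x_0$, and $V(x_0,t_0)$ is parallel to $\nu$;
\item $(x_0,t_0)$ is a Lebesgue point of $V$, $\lambda_0$ and $\lambda$ with respect to $\mu$ and the boxes $Q_r$;
\item $\D(Q_r)+r^{d+2}\le C\mu(Q_r)$ for small $r$, with $C$ depending on the point.
\end{itemize}
The last property yields a sequence $r\to0$ along which $\mu(Q_{2r})\le2^{d+3}\mu(Q_r)$. We work along this sequence, in the coordinates of Lemma \ref{lem:flat}. Put
\[
v=(\Delta P/c_\alpha)^{\langle1/\alpha\rangle},\qquad w(x,t)=x_d-P(x')-v(t-t_0).
\]

{\it \underline{Trapping the interface:}}
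We claim that
\begin{equation}\label{eq:trap}
\|w\|_{L^\infty(Q_{2r}\cap\{t>t_0\},\,\mu)}=o(r^2).
\end{equation}
Let $\eta>0$. By Lemma \ref{lem:flat}, the set $\{x_d>P(x')+\eta|x'|^2\}$ does not meet $\spt\mu_{t_0}$ near $0$. Choose a small connected open subset $O$ of it that has smooth boundary and coincides with it near $0$. The signed distance $\rho_0$ to $\partial O$ satisfies $\Delta\rho_0(0)=\Delta P+2n\eta$. Move $\partial O$ inward along its normals with a smooth speed $\omega$, where
\[
0<\omega-(\Delta\rho_0/c_\alpha)^{\langle1/\alpha\rangle}<\eta\qquad\text{on }\partial O .
\]
The resulting family $O_t$ satisfies \eqref{eq:strict} for a short time. In $Q_{2r}\cap\{t\ge t_0\}$ its boundary is a graph
\[
x_d=P(x')+\eta|x'|^2+\omega(0)(t-t_0)+O_\eta(r^3).
\]
By Lemma \ref{lem:barrier}, $\mu$ has no mass above this graph. Since $\omega(0)\to v$ as $\eta\to0$, we get $w\le o(r^2)$. The same construction below the interface completes the proof of \eqref{eq:trap}.

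{\it \underline{Testing the balance:}}
Let $0\le\zeta_1(x)\le1$ be a cutoff that equals $1$ on the spatial section of $Q_r$, is supported in that of $Q_{2r}$, and satisfies $|\nabla\zeta_1|\le C/r$. The function $t\mapsto\int\zeta_1\dd\mu_t$ has mean at least $\mu(Q_r)/(2r^2)$ on $|t-t_0|<r^2$. By \eqref{eq:limitbalance}, its essential variation there is at most
\[
\frac Cr\int_{Q_{2r}}|V|\dd\mu+\D(Q_{2r})\le\frac Cr\mu(Q_r).
\]
For small $r$ it is thus at least $\mu(Q_r)/(4r^2)$ a.e.\ on that interval. Fix a nonzero $\zeta_2\in C_c^\infty(0,1)$ with $\zeta_2\ge0$, and set $\zeta=\zeta_1(x)\zeta_2((t-t_0)/r^2)$. Then
\begin{equation}\label{eq:forward}
\int\zeta\dd\mu\ge c\mu(Q_r).
\end{equation}

Take $\varphi=w\zeta$ in \eqref{eq:limitbalance}. The right-hand side is $o(\mu(Q_r))$, because $|w|\le Cr$ on $Q_{2r}$. The terms containing a derivative of $\zeta$ are $o(\mu(Q_r))$, by \eqref{eq:trap}. Since $\nabla w=\mathbf e_d+O(r)$, what remains is
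\[
\int\zeta\,(V_d-v)\dd\mu=o(\mu(Q_r)).
\]
By \eqref{eq:forward} and the Lebesgue point property, $V_d(x_0,t_0)=v$. As $V$ is normal, $V(x_0,t_0)=v\mathbf e_d$, which is \eqref{eq:law}.

Finally, $\partial_t\partial_d\chi=\partial_d\partial_t\chi$ gives $\int(\lambda_d\partial_t\varphi-\lambda_0\partial_d\varphi)\dd\mu=0$. The same choice of $\varphi$ yields $\lambda_0+v\lambda_d=0$ at $(x_0,t_0)$. Hence $\lambda_0+V\cdot\lambda=0$ $\mu$-a.e.
\end{proof}

\section{Dissipation law of classical energy}\label{sec:main}

We now combine the preceding results.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $0<\alpha<1$, and let $u_\eps$ solve \eqref{eq:AC} with data satisfying \eqref{eq:data}. For every sequence $\eps\to0$ there are a subsequence, Radon measures $(\mu_t)_{t\ge0}$ on $\Omega$, and $\chi\in C([0,\infty);L^1(\Omega;\{\pm1\}))$ with the following properties.
\begin{itemize}
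\item[(i)] For $t=0$ and a.e.\ $t>0$, $e_\eps(u_\eps(t))\dd x\rightharpoonup\mu_t$, $u_\eps(t)\to\chi(t)$ in $L^1$, and $\frac\sigma2|\nabla\chi(t)|\le\mu_t$.
\item[(ii)] For a.e.\ $t$, $\mu_t/\sigma$ is the weight of an integral $(d-1)$-varifold, and its mean curvature satisfies $H\in L^{1+1/\alpha}(\mu_t\dd t)$.
\item[(iii)] With $V=c_\alpha^{-1/\alpha}|H|^{1/\alpha-1}H$, Brakke's inequality \eqref{eq:brakke} holds for all $0\le t_1<t_2$ and all nonnegative $\varphi\in C^1(\Omega\times[0,\infty))$.
\item[(iv)] $\partial_t\chi+V\cdot\nabla\chi=0$ as measures on $\Omega\times(0,\infty)$.
\item[(v)] $E_\eps(t)\to\mu_t(\Omega)$ for every $t\ge0$ outside a countable subset of $(0,\infty)$. The dissipation law \eqref{eq:dissipation} holds for any two such times $t_1<t_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (i), (ii) and (iv) are contained in Theorems \ref{thm:compact} and \ref{thm:vel}. By Theorem \ref{thm:compact}(iv), $\chi$ has a representative that is continuous in $L^1$, including at $t=0$.

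By \eqref{eq:limitbalance} and separability, for all $t$ outside a null set and all $\varphi\in C^1(\Omega\times[0,\infty))$,
\[
\int\varphi(\cdot,t)\dd\mu_t=\int\varphi(\cdot,0)\dd\mu_0+\int_0^t\!\!\int(\partial_t\varphi+V\cdot\nabla\varphi)\dd\mu_s\dd s-\int_{\Omega\times[0,t)}\varphi\dd\D .
\]
The right-hand side is left-continuous in $t$. Define $\mu_t$ on the exceptional set as the weak limit from the left. The identity then holds for every $t\ge0$. Theorems \ref{thm:diss} and \ref{thm:vel} give
\[
\D\ge c_\alpha^{-1/\alpha}|H|^p\mu=(H\cdot V)\mu ,
\]
and (iii) follows by subtracting the identities at $t_1$ and $t_2$.

For (v), consider the nonincreasing functions $\widetilde E_\eps=E_\eps+\int_\Omega m_\eps$. By \eqref{eq:m} they converge in $L^1_{\rm loc}$ to the nonincreasing function $\mu_t(\Omega)$. They therefore converge at each of its continuity points $t>0$. It remains to show that $\int_\Omega m_\eps(t)\to0$ at such a point. We use the fractional Hardy inequality
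\[
\int_0^\tau\frac{|g(h)-g(0)|^2}{h^{1+\alpha}}\dd h\le C\int_0^\tau\!\!\int_0^h\frac{|g(h)-g(s)|^2}{(h-s)^{2+\alpha}}\dd s\dd h .
\]
To verify it, let $\bar g(h)=h^{-1}\int_0^hg$. Jensen's inequality bounds the contribution of $g-\bar g$. The classical Hardy inequality then bounds that of $\bar g-g(0)$, since $\bar g'=(g-\bar g)/h$.

Applying this inequality to $g(h)=u(x,t-h)$, with $0<\tau<t$, and using \eqref{eq:global}, we get
\[
\int_\Omega m_\eps(t)\le C\big(\widetilde E_\eps(t-\tau)-\widetilde E_\eps(t)\big)+C(\eps/\tau)^\alpha .
\]
Let $\eps\to0$, and then let $t-\tau$ tend to $t$ through continuity points. This proves the convergence in (v), and \eqref{eq:dissipation} is (iii) with $\varphi=1$.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] For times $t_1<t_2$ as in Theorem \ref{thm:main}(v),
\[
\lim_{\eps\to0}\big(E_\eps(t_1)-E_\eps(t_2)\big)\ge\frac{c_\alpha}{\Lambda^\alpha(t_2-t_1)^\alpha}\Big(\frac\sigma2\|\chi(t_2)-\chi(t_1)\|_{L^1}\Big)^{1+\alpha}.
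\]
In particular, if the limit phases at these two times differ, then $E_\eps(t_2)<E_\eps(t_1)$ for all small $\eps$ in the subsequence.
\item[(ii)] For every set $A\subset\Omega$ of finite perimeter there is a pair $(\mu_t,\chi)$ satisfying Theorem \ref{thm:main}(ii)--(iv), with $\chi(0)=2\mathbf 1_A-1$ and $\mu_0=\sigma|\nabla\mathbf 1_A|$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(i) and (iv), $\frac\sigma2\|\chi(t_2)-\chi(t_1)\|_{L^1}\le\int_{t_1}^{t_2}\!\int|V|\dd\mu_t\dd t$. Part (i) follows from H\"older's inequality and \eqref{eq:dissipation}, since $c_\alpha|V|^{1+\alpha}=c_\alpha^{-1/\alpha}|H|^p$ and $\mu_t(\Omega)\le\Lambda$. For (ii), take as initial data a smooth Modica--Mortola recovery sequence for $A$ with values in $[-1,1]$ \cite{Modica87}.
\end{proof}

\begin{remark}
For a smooth family of hypersurfaces moving by \eqref{eq:law}, the transport formula gives equality in \eqref{eq:brakke}. In this sense the exponent and the constant in \eqref{eq:dissipation} are exact. Brakke's inequality alone would allow the interface to vanish instantly. Parts (i) and (iv) of Theorem \ref{thm:main} exclude this as long as both phases are present, as in the generalized BV flows of Stuvard and Tonegawa \cite{ST}.
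\end{remark}

\section{Conclusion}

On the time scale on which curved interfaces move, the energy stored in the memory of the time-fractional Allen--Cahn equation vanishes with the interface width. The classical energy then obeys a dissipation law that is local in space and time and remains valid through singularities. The memory survives in the exponent $1+1/\alpha$ and in the constant $c_\alpha$.

The restriction to $d\le3$ enters through (R1) and through the inequality $p>d-1$, which is used in Theorem \ref{thm:static} and Lemma \ref{lem:flat}. The identification of the velocity uses the comparison principle. Higher dimensions, and vector-valued or mass-conserving models, would therefore need further arguments.

\end{document}
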